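\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{theoremu}{Theorem}
\newtheorem*{corollaryu}{Corollary}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\DD}{\mathbb D}
\newcommand{\bD}{\mathbf D}
\newcommand{\bR}{\mathbf R}
\newcommand{\bL}{\mathbf L}
\newcommand{\sD}{\mathscr D}
\newcommand{\sE}{\mathscr E}
\newcommand{\sF}{\mathscr F}
\newcommand{\sG}{\mathscr G}
\newcommand{\sH}{\mathscr H}
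\newcommand{\sK}{\mathscr K}
\newcommand{\sM}{\mathscr M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fY}{\mathfrak Y}
\newcommand{\Hol}{\mathbf{Hol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\cons}{\mathrm{cons}}
\renewcommand{\sp}{\mathrm{sp}}
\newcommand{\wotimes}{\mathbin{\widetilde\otimes}}
\newcommand{\eps}{\varepsilon}

\title{Arithmetic $\sD$-modules as isocrystals on affine space}
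\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
I show that holonomic arithmetic $\sD$-modules of Frobenius type, on any quasi-projective variety over a perfect field of positive characteristic, can be turned into ordinary overconvergent isocrystals on an affine space. The transform which does this is t-exact and fully faithful on derived categories, and it works equally well for $\ell$-adic perverse sheaves. As a first application, I give an explicit formula for Verdier duality on constructible isocrystals, the operation missing from Lazda's overconvergent Riemann--Hilbert correspondence. As a second, I prove that over finite fields all coefficient objects of Frobenius type are generated by isocrystals on affine spaces which have no non-trivial formal deformations. The question of their geometric origin therefore reduces to the rigid case.
\end{abstract}

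\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

On a smooth complex variety, the direct image of a vector bundle with integrable connection is usually not a vector bundle. To have a category stable under the six operations one allows singularities, and arrives at holonomic $\sD$-modules. The $p$-adic cohomology of varieties in characteristic $p$ has followed the same path. Its smooth coefficients are overconvergent isocrystals, which on affine space are just finite modules with connection over a ring of overconvergent power series. Its singular coefficients are Berthelot's arithmetic $\sD$-modules \cite{Ber02}. By the work of Caro and Caro--Tsuzuki \cite{Car09,CT12}, these give triangulated categories $\bD^b_{\hol,F}(X)$ with six operations.

Arithmetic $\sD$-modules are much harder to handle than isocrystals, and it is natural to look for more concrete models. Lazda \cite{Laz23} found one in Le Stum's constructible isocrystals \cite{LS16}: he constructed an equivalence
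\[ \sp^!\colon \bD^b_{\hol,F}(X)\xrightarrow{\ \sim\ }\bD^b_{\cons,F}(X). \]
The objects on the right are modules with connection which are locally free along the tubes of a stratification. He described $f^!$, $f_+$ and the tensor product in these terms, and left open the description of Verdier duality \cite[\S9.3]{Laz23}.

The main result of this article is that the stratification can be removed altogether, if one is willing to change the variety. Let $X$ be quasi-projective over a perfect field $k$ of characteristic $p$, and choose an affine immersion $X\hookrightarrow\P^n$. Put $N=(n+1)^2$. To each homogeneous polynomial $f$ of degree $2p$ in $N$ variables I attach an integral transform $\Phi_f$, whose kernel is a Dwork exponential.

\begin{theoremu}[\ref{prop: formal}, \ref{theo: lisse}]
The functor $\Phi_f\colon \bD^b_{\hol,F}(X)\to\bD^b_{\hol,F}(\A^N)$ is fully faithful, and exact for the holonomic t-structures. For every complex $\cM$, and every $f$ in a dense open set depending on $\cM$, the cohomology modules of $\Phi_f(\cM)$ are overconvergent isocrystals on the whole of $\A^N$.
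\end{theoremu}

Neither $X$ nor $\cM$ is subject to any smoothness or tameness hypothesis. If $k$ is finite, a finite extension may be needed to find a suitable $f$. If the coefficients of $f$ are algebraically independent over $k$, then the same $f$ works for every $\cM$ defined over $k$ (Corollary \ref{cor: generic}). In this sense the entire category $\bD^b_{\hol,F}(X)$, with its higher $\Ext$ groups, is already contained in the classical theory of overconvergent isocrystals on one affine space.

The dual of a vector bundle is easy to write down, and both $\Phi_f$ and its left inverse are made from the three operations which Lazda has described. This answers his question. Let $S_f$ be the transform with the same kernel on constructible complexes, let $S_f^t$ be its transpose, and write $(-)^\vee=\bR\underline{\Hom}_{\cO}(-,\cO)$.

\begin{theoremu}[\ref{theo: duality}]
Let $\sF\in\bD^b_{\cons,F}(X)$. For general $f$, the complex $S_f(\sF)$ has locally free cohomology sheaves, and the Verdier dual of $\sF$ is
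\[ S_f^t\bigl(S_f(\sF)^\vee\bigr)[-2N]. \]
\end{theoremu}

The second application concerns the hypothesis `of Frobenius type' itself. Call an absolutely irreducible isocrystal \emph{rigid} if all its formal deformations are trivial. No condition on determinants or on monodromy at infinity is imposed on the deformations.

\begin{theoremu}[\ref{theo: rigid}, \ref{cor: generation}]
Over finite fields, every absolutely simple holonomic module of Frobenius type is obtained from rigid overconvergent $F$-isocrystals on affine spaces by the six operations and passage to simple constituents.
\end{theoremu}

Simpson conjectured that rigid complex local systems are of geometric origin \cite{Sim92}. Over a finite field, Drinfeld asked whether \emph{every} irreducible local system with finite determinant is of geometric origin \cite[Question 1.4]{Dri12}. This is known on curves \cite{Laf02,Abe18}. The theorem shows that, for the underlying geometric objects, Drinfeld's question is no more general than the characteristic $p$ analogue of Simpson's.

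\begin{corollaryu}[\ref{cor: generation}, \ref{theo: ladic}]
If all rigid overconvergent $F$-isocrystals on affine spaces over finite fields are of geometric origin, then so are all simple holonomic modules of Frobenius type. The same holds $\ell$-adically. Moreover, a simple $\ell$-adic perverse sheaf over $\overline\F_p$ is fixed by a power of Frobenius if and only if it is generated by rigid local systems on affine spaces.
\end{corollaryu}

I should say what is not proved here. The question of geometric origin remains open. The rigid objects I construct are not claimed to be cohomologically rigid, a distinction which is known to matter \cite{dJEG22}. I prove that rigidity implies the existence of a Frobenius structure only in the $\ell$-adic setting. Finally, $\Phi_f$ is not a tensor functor.

Several of the ingredients are familiar. That exponential sums with a general leading form vary in lisse families goes back to Deligne \cite[\S8]{Del74}, see also \cite{KL85}. Kedlaya used a $p$-adic version for isocrystals on $\A^1$ in \cite{Ked06}. To handle arbitrary singularities, I first use Jouanolou's device \cite{Jou73} to make $\cM$ non-characteristic at infinity. I then take the degree of $f$ divisible by $p$, so that the Artin--Schreier cover has a smooth compactification whose ramification points in a general cotangent direction. This is the phenomenon behind Deligne's non-Lagrangian singular supports, see \cite{Bei16}. The finiteness argument which follows is the classical one for non-characteristic $\sD$-modules, combined with Berthelot's Frobenius descent. For the rigidity theorem, I start from $E\boxtimes E^\vee$ and contract divisors lying over a diagonal and over a graph of Frobenius. A formal deformation of the resulting intermediate extension has to respect the Frobenius structure on $E$, and weights then force it to be trivial. In the other direction, Esnault and Groechenig \cite{EG20} constructed Frobenius structures on rigid connections. Qin \cite{Qin26} has recently given a stack-theoretic six functor formalism on a much larger category of arithmetic $\sD$-modules, which I do not use.

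The article is arranged as follows. In \S\ref{sec: prelim} I collect the results that I quote. In \S\ref{sec: nonchar} I give a criterion for a direct image to be an isocrystal, and in \S\ref{sec: embedding} I use it to prove the main theorem. Duality is treated in \S\ref{sec: duality}, rigidity in \S\ref{sec: rigid}, and the $\ell$-adic analogues in \S\ref{sec: ladic}.

\subsection*{Notation and conventions}
\begin{itemize}
\item $K$ is a complete discretely valued field of characteristic $0$, with ring of integers $\cV$, uniformiser $\varpi$, and perfect residue field $k$ of characteristic $p$. It carries a lift $\sigma$ of a power of Frobenius, and contains an element $\pi$ with $\pi^{p-1}=-p$ and $\sigma(\pi)=\pi$. When $K$ is extended, $k$ is replaced by the new residue field.
\item Varieties are quasi-projective over $k$. Each admits an affine immersion into a projective space: blow up the boundary of a projective closure.
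\item As in \cite{Laz23}, an object is of \emph{Frobenius type} if it is an iterated extension of objects admitting a Frobenius structure, for some power of Frobenius. Morphisms need not commute with Frobenius. \emph{Isocrystal} means overconvergent isocrystal of Frobenius type, and $H^i$ of an isocrystal is its rigid cohomology.
\item I abbreviate $\bD^b_{\hol,F}(X)$ to $\bD(X)$. It always carries the holonomic t-structure, with heart $\Hol(X)$. Verdier duality is $\DD_X$. Tate twists are omitted.
\end{itemize}

\section{Preliminaries}\label{sec: prelim}

\subsection{Holonomic complexes}
I will use the following properties of $\bD(X)$. For (H1)--(H4), see \cite[\S1 and Appendix]{AC18a}, \cite[\S1]{AC18b} and \cite[\S1]{Abe18}. For the comparison with rigid cohomology see also \cite[\S10]{Laz23}.

\begin{itemize}
\item[(H1)] There are functors $f^+,f_+,f_!,f^!,\otimes,\DD$, with the usual adjunctions, localisation triangles, and base change, projection and K\"unneth formulas. If $\wotimes$ is the Verdier dual of $\otimes$, the internal hom is $\DD\cM\wotimes\cN$.
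\item[(H2)] If $f$ is smooth of relative dimension $d$, then $f^!\cong f^+[2d]$ and $f^+[d]$ is t-exact. If $f$ is a Zariski locally trivial $\A^d$-bundle, then $f^+$ is fully faithful. If $f$ is finite, or an affine immersion, then $f_+$ is t-exact.
\item[(H3)] Objects of $\Hol(X)$ have finite length. The simple objects are the intermediate extensions $\IC(E)$ of irreducible isocrystals $E$ on smooth connected subvarieties. Each admits a Frobenius structure.
\item[(H4)] Let $X$ be smooth of dimension $d$. I view an isocrystal $E$ as an object of $\bD(X)$, normalised so that $E[d]\in\Hol(X)$. The objects $E[d]$ form a Serre subcategory stable under $\DD$. On isocrystals $f^+$ and $\otimes$ are the usual operations, $\cM\otimes E\cong\cM\wotimes E[2d]$, and
\[ \Hom(E,E'[i])=H^i(X,E^\vee\otimes E'). \]
A complex is called \emph{lisse} if its cohomology modules lie in this subcategory. Every complex is lisse on a dense open.
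\item[(H5)] An object of $\Hol(\A^N)$ is lisse if its restriction to the formal scheme $\widehat\A^N_\cV$ is coherent over $\cO_\Q$. This is due to Berthelot, see \cite[Th\'eor\`eme 2.2.12]{Car06}.
\item[(H6)] Extension of scalars, along an extension of complete discrete valuation rings with perfect residue fields and compatible Frobenius lifts, preserves these categories, is t-exact, and commutes with the six operations \cite{AC18b,Car18}.
\end{itemize}

On a smooth variety, cohomology of an isocrystal with supports in codimension $c$ vanishes in degrees $<2c$. Hence restriction of isocrystals to a dense open is fully faithful and injective on $H^1$. It is bijective on $H^1$ if the complement has codimension $\geq2$. It is also bijective on subobjects, since by (H4) the largest holonomic submodule with a given restriction is lisse.

\subsection{The Fourier transform}
Let $\cL$ be the Dwork isocrystal on $\A^1$ attached to $\pi$. For a function $g$ put $\cL_g=g^+\cL$. Tensoring with $\cL_g$ is a t-exact equivalence, and $\DD(\cM\otimes\cL_g)\cong\DD\cM\otimes\cL_{-g}$. If $\kappa$ is the Artin--Schreier cover $z^p-z=g$, then $\cM\otimes\cL_g$ is a direct summand of $\kappa_+\kappa^!\cM$.

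For a vector space $V$ of dimension $N$ with dual $T$, set
\[ \FT^\pm\colon\bD(V)\to\bD(T),\qquad \FT^\pm(\cM)=\pr_{T+}\bigl(\pr_V^!\cM\otimes\cL_{\pm\langle\,,\rangle}\bigr)[-N]. \]
By Noot-Huyghe's theorem \cite{NH04}, this is induced by an isomorphism of overconvergent Weyl algebras. It is a t-exact equivalence, and its inverse is the transform $\FT^\mp$ from $T$ to $V$. The left adjoint of $\FT^\pm$ is the Verdier conjugate of the transform $\FT^\pm$ from $T$ to $V$. Comparing adjoint and inverse gives
\[ \DD\circ\FT^\pm\cong\FT^\mp\circ\DD. \]

\begin{lemma}\label{lemma: bundle}
If $\rho\colon J\to X$ is a Zariski locally trivial $\A^n$-bundle, then $\rho^+[n]$ identifies $\Hol(X)$ with a Serre subcategory of $\Hol(J)$.
\end{lemma}

\begin{proof}
By (H2) the functor is t-exact and fully faithful on derived categories, so its image is closed under extensions. It remains to treat subobjects. An object is in the image if and only if the counit $\rho^+\rho_+\to\id$ is invertible on it, and this is local on $X$. So I may assume that the bundle is trivial and that $X$ is closed in $\A^m$. By pushing forward, I may assume that $X=\A^m$. The Fourier transform on $\A^{m+n}$ now identifies the image of $\rho^+[n]$ with the modules supported on $\A^m\times\{0\}$. These are closed under subobjects.
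\end{proof}

\subsection{Constructible isocrystals}\label{subsec: lazda}
The equivalence $\sp^!\colon\bD(X)\to\bD^b_{\cons,F}(X)$ of \cite[\S\S8--9]{Laz23} has the following properties. It takes $f^!$ to the ordinary pullback $f^*$, and $\wotimes$ to $\otimes_\cO$. It takes $f_+$ to a functor $\bR f_\flat$, which is a shift of the compactly supported de Rham pushforward on tubes. If $X$ is smooth of dimension $d$ and $E$ is an isocrystal, then $\sp^!(E[2d])$ is $E$, viewed as a locally free module with connection \cite[\S6.4]{Laz23}. Thus lisse complexes correspond to complexes with locally free cohomology sheaves.

\subsection{Weights and companions}\label{subsec: weights}
The following facts, for $k$ finite, are used only in \S\ref{sec: rigid}.
\begin{itemize}
\item[(W1)] After a constant twist, an absolutely irreducible overconvergent $F$-isocrystal on a smooth variety is pure of weight $0$ and has a lisse $\ell$-adic companion \cite{AE19,Ked22}.
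\item[(W2)] A pure $F$-isocrystal on a smooth variety is semisimple as an isocrystal. If it has weight $0$, then its $H^1$ has weights $\geq1$ \cite[\S4]{AC18a}.
\item[(W3)] Intermediate extensions of pure companions, and their proper direct images, have the same Frobenius trace functions \cite[\S4.3]{AC18a}.
\end{itemize}

\section{Non-characteristic direct images}\label{sec: nonchar}

\subsection{The cone of a holonomic module}\label{subsec: cone}
Let $\cM\in\Hol(\P^n)$ have a Frobenius structure for the $p^s$-power Frobenius $F$. It is a coherent $\sD^\dagger_\Q$-module on $\widehat\P^n_\cV$. By \cite[Th\'eor\`eme 4.5.4]{Ber00}, for $m$ large there is a coherent $\widehat\sD^{(m)}_\Q$-module $\cM^{(m)}$ with
\[ \cM\cong\sD^\dagger_\Q\otimes\cM^{(m)},\qquad
\widehat\sD^{(m+js)}_\Q\otimes\cM^{(m)}\cong F^{j*}\cM^{(m)}\quad(j\geq0). \]
Choose a coherent $\widehat\sD^{(m)}$-lattice $\cM^\circ\subset\cM^{(m)}$. By Frobenius descent, $\cM^\circ/\varpi$ is the pullback by the $p^m$-power Frobenius of a coherent $\sD^{(0)}_{\P^n}$-module $\cN$. Let
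\[ C(\cM)\subset T^*\P^n \]
be the union of the zero section and the support of $\gr\,\cN$, for a good filtration on $\cN$. It is a closed cone. Overholonomic $F$-modules are holonomic in Berthelot's sense \cite{Car09}, which means that $\dim C(\cM)=n$ \cite[\S\S5.2--5.3]{Ber02}.

\subsection{A criterion for lisseness}

\begin{proposition}\label{prop: nonchar}
Let $\cM$ be as above, and let $T=\A^N$. Let $\theta\colon Y\to T$ and $g\colon Y\to\P^n$ be the reductions of morphisms of formal schemes $\fY\to\fT=\widehat\A^N_\cV$ and $\fY\to\widehat\P^n_\cV$, the first being smooth and projective. Suppose that, for every geometric point $y$ of $Y$, no non-zero covector in $C(\cM)_{g(y)}$ maps to zero in $\Omega^1_{Y/T}(y)$. Then $\theta_+g^!\cM$ is lisse.
\end{proposition}

\begin{proof}
I first work modulo $\varpi$ and at level $0$. The hypothesis says that the homogeneous map of cones
\[ C(\cM)\times_{\P^n}Y\longrightarrow T^*(Y/T) \]
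has the zero section as the preimage of the zero section. It is therefore finite.

Locally, choose a resolution of $\cN$ by filtered free modules of finite type whose associated graded resolves $\gr\,\cN$. Its pullback by $g$ is a filtered complex of $\sD^{(0)}_{Y/T}$-modules with associated graded $\bL g^*\gr\,\cN$. The cohomology of $\bL g^*\gr\,\cN$ is coherent on $T^*\P^n\times_{\P^n}Y$ and supported on the cone above. It is thus coherent over $\gr\,\sD^{(0)}_{Y/T}$. The filtrations are exhaustive and bounded below, so $\gr\,\cH^i(\bL g^*\cN)$ is a subquotient of $\cH^i(\bL g^*\gr\,\cN)$. Hence the bounded complex $\bL g^*\cN$ has $\sD^{(0)}_{Y/T}$-coherent cohomology.

A coherent $\sD^{(0)}_{Y/T}$-module has a left resolution by modules $\sD^{(0)}_{Y/T}\otimes\cG$ with $\cG$ coherent over $\cO_Y$. The relative de Rham complex of such a module is quasi-isomorphic to a shift of $\omega_{Y/T}\otimes\cG$. Since $\theta$ is proper and of finite cohomological dimension, it follows that $\theta_+^{(0)}g^{!(0)}\cN$ has $\cO_T$-coherent cohomology.

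Inverse and direct images commute with Frobenius pullback \cite[\S3]{Ber00}. So the same is true of $\theta_+^{(m)}g^{!(m)}(\cM^\circ/\varpi)$. This is the derived reduction modulo $\varpi$ of the derived complete complex
\[ \cG^\circ=\theta_+^{(m)}g^{!(m)}\cM^\circ. \]
Therefore $\cG^\circ$ has $\cO_\fT$-coherent cohomology \cite[\S\S3.2--3.5]{Ber02}. The corresponding complex for the lattice $F^{j*}\cM^\circ$, at level $m+js$, is $F^{j*}\cG^\circ$. By the construction of the functors in \cite[\S4.3]{Ber02},
\[ \cH^i(\theta_+g^!\cM)|_\fT\cong\varinjlim_j F^{j*}\cH^i(\cG^\circ)_\Q. \]

The terms of this system are $\cO_{\fT,\Q}$-coherent modules with integrable connection, all of the same rank, and the transition maps are horizontal. Coherent modules with connection are locally projective, so a horizontal injection between two of the same rank is an isomorphism. The kernels of the maps from a fixed term to the later ones therefore stabilise, and the images of the terms in the colimit are coherent. These images form an increasing chain of bounded rank, which stabilises in turn. So the colimit is $\cO_{\fT,\Q}$-coherent, and (H5) applies.
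\end{proof}

\section{The embedding theorem}\label{sec: embedding}

\subsection{The transform}\label{subsec: transform}
Fix an affine immersion $i\colon X\to\P^n$ with $n\geq1$. Let $V=\End(k^{n+1})$, of dimension $N=(n+1)^2$, and let $T\cong\A^N$ be its dual. Let
\[ Q=\P^n\times\check\P^n\subset\P(V) \]
be the Segre variety of rank one endomorphisms, with first projection $\bar\rho\colon Q\to\P^n$. The trace is a section $h$ of $\cO_Q(1)$. Its zero locus $H$ is the incidence divisor, a $\P^{n-1}$-bundle over $\P^n$.

The complement $J=Q\setminus H$ is the variety of rank one endomorphisms of trace $1$. So there is a closed immersion $e\colon J\to V$. The restriction $\rho\colon J\to\P^n$ of $\bar\rho$ is a Zariski locally trivial $\A^n$-bundle. Put $J_X=\rho^{-1}(X)$ and consider the projections
\[ X\xleftarrow{\ a\ }J_X\times T\xrightarrow{\ b\ }T. \]
Let $f$ be a homogeneous polynomial of degree $2p$ on $V$. I write $f+\xi$ for the function $(v,\xi)\mapsto f(v)+\xi(v)$ on $J_X\times T$.

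\begin{definition}
For $\cM\in\bD(X)$ and $\cG\in\bD(T)$, set
\begin{align*}
\Phi_f^\pm(\cM)&=b_+\bigl(a^!\cM\otimes\cL_{\pm(f+\xi)}\bigr)[-n-N],\\
\Psi_f^\pm(\cG)&=a_+\bigl(b^!\cG\otimes\cL_{\pm(f+\xi)}\bigr)[-n-N],
\end{align*}
and $\Phi_f=\Phi_f^+$.
\end{definition}

\begin{proposition}\label{prop: formal}
For every $f$, the following hold.
\begin{enumerate}
\item The functor $\Phi_f^\pm$ is t-exact and fully faithful, and $\Psi_f^\mp\circ\Phi_f^\pm\cong\id$.
\item If $X$ is projective, $\Phi_f$ identifies $\Hol(X)$ with a Serre subcategory of $\Hol(T)$.
\item There is a natural isomorphism $\DD_X\cong\Psi^+_f\circ\DD_T\circ\Phi^+_f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Base change and the projection formula give
\[ \Phi^\pm_f(\cM)\cong\FT^\pm\bigl(\cL_{\pm f}\otimes e_+\rho^+i_+\cM[n]\bigr),\qquad
\Psi^\pm_f(\cG)\cong i^!\rho_+e^!\bigl(\cL_{\pm f}\otimes\FT^\pm\cG\bigr)[-n]. \]
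Each of $i_+$, $\rho^+[n]$, $e_+$, $\cL_{\pm f}\otimes-$ and $\FT^\pm$ is t-exact and fully faithful. The factors of $\Psi_f^\mp$ are left inverses to these, in the reverse order. This proves (1). If $X$ is projective then $i$ is a closed immersion, and (2) follows from Lemma \ref{lemma: bundle}.

Duality commutes with $e_+$ and $\rho^+[n]$, takes $i_+$ to $i_!$, and changes the sign in the other two factors. Hence
\[ \DD_T\Phi_f^+(\cM)\cong\FT^-\bigl(\cL_{-f}\otimes e_+\rho^+i_!\DD_X\cM[n]\bigr). \]
Applying $\Psi_f^+$ gives $i^!i_!\DD_X\cM\cong\DD_X\cM$.
\end{proof}

\subsection{Lisseness for general $f$}
Let $\mathbb B$ be the affine space of homogeneous polynomials of degree $2p$ on $V$. I view $f\in\mathbb B$ also as a section of $\cO_Q(2p)$. After locally trivialising $\cO_Q(1)$, it has a differential $df$. Changing the trivialisation multiplies $f$ by the $p$th power of a unit. So the covector $df(y)\in T_y^*Q$ is well defined up to a non-zero scalar, whether or not $f$ vanishes at $y$.

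\begin{lemma}\label{lemma: general}
Let $C\subset T^*\P^n$ be a closed cone of dimension $n$ containing the zero section. There is a dense open $\mathbb B_C\subset\mathbb B$ such that, for $f\in\mathbb B_C$ and every geometric point $y$ of $H$, the covector $df(y)$ does not lie in $\bar\rho^*C$.
\end{lemma}

\begin{proof}
The part of $\bar\rho^*C$ over $H$ is $C\times_{\P^n}H$, of dimension $2n-1$. For each $y$, the linear map $\mathbb B\to T_y^*Q$, $f\mapsto df(y)$, is surjective, since $Q$ is embedded in $\P(V)$. Its fibres thus have dimension $\dim\mathbb B-2n$. So the pairs $(f,y)$ with $y\in H$ and $df(y)\in\bar\rho^*C$ form a variety of dimension at most $\dim\mathbb B-1$, which cannot dominate $\mathbb B$.
\end{proof}

\begin{theorem}\label{theo: lisse}
For every $\cM\in\bD(X)$ there is a dense open $\mathbb B_\cM\subset\mathbb B$ such that $\Phi_f(\cM)$ is lisse for all $f\in\mathbb B_\cM(k)$. The same open set works after any extension of scalars as in \textup{(H6)}.
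\end{theorem}

\begin{proof}
Replacing $\cM$ by $i_+\cM$, I may assume that $X=\P^n$. Lisse complexes form a triangulated subcategory, so by (H3) I may assume that $\cM$ is a module with a Frobenius structure. Put $C=C(\cM)$ and $\mathbb B_\cM=\mathbb B_C$. The construction of $C$ in \S\ref{subsec: cone} commutes with extension of scalars, so it is enough to treat $f\in\mathbb B_C(k)$.

Let $w$ be the tautological co-ordinate on the total space of $\cO_Q(2)$. Define $Y$, inside the product of this total space with $T$, by the equation
\[ w^p-h^{2p-2}w=f+h^{2p-1}\xi. \]
Here $\xi\in T$ is viewed as a section of $\cO_Q(1)$. Then $Y$ is finite over $Q\times T$. Let $\theta\colon Y\to T$ and $g\colon Y\to\P^n$ be the projections. I claim that Proposition \ref{prop: nonchar} applies.

On the open subset $Y^\circ=\{h\neq0\}$, the function $z=w/h^2$ identifies $Y^\circ\to J\times T$ with the Artin--Schreier cover $z^p-z=f+\xi$. So $\theta$ is smooth on $Y^\circ$, and its fibres there are smooth over $\P^n$. No non-zero covector of $\P^n$ dies in $\Omega^1_{Y^\circ/T}$.

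Now let $y$ be a geometric point of $Y$ above a point $\bar y\in H$. Since $2p-2\geq2$, the differential of the equation at $y$, relative to $T$, is $-df(\bar y)$. This is non-zero because $C$ contains the zero section. So $\theta$ is smooth at $y$, and
\[ \Omega^1_{Y/T}(y)=\bigl(T^*_{\bar y}Q\oplus\langle dw\rangle\bigr)/\langle df(\bar y)\rangle. \]
If a non-zero $c\in C$ died in this space, then $\bar\rho^*c$ would be a non-zero multiple of $df(\bar y)$. This is excluded by the choice of $f$. Finally, lifting the coefficients of $f$ gives a formal lift of $Y$ which is projective over $\fT$, and smooth by the Jacobian criterion. The claim follows, so $\theta_+g^!\cM$ is lisse.

The closed complement $Y_\infty$ of $Y^\circ$ is defined by $h=0$ and $w^p=f$. It is the product of a fixed variety with $T$, and $g|_{Y_\infty}$ factors through that variety. By base change, the first term of the localisation triangle
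\[ (\theta|_{Y_\infty})_+(g|_{Y_\infty})^!\cM\to\theta_+g^!\cM\to(\theta|_{Y^\circ})_+(g|_{Y^\circ})^!\cM\xrightarrow{+1} \]
is pulled back from a point. So the third term is lisse. It contains $\Phi_f(\cM)[n+N]$ as a direct summand.
\end{proof}

\subsection{Consequences}
If $\cM,\cN\in\Hol(X)$ and $f\in\mathbb B_\cM\cap\mathbb B_\cN$, then $E_\cM=\Phi_f(\cM)[-N]$ and $E_\cN=\Phi_f(\cN)[-N]$ are isocrystals on $\A^N$. By (H4),
\[ \Hom_{\bD(X)}(\cM,\cN[j])\cong H^j_\rig(\A^N,E_\cM^\vee\otimes E_\cN)\qquad\text{for all }j. \]
The dependence of $f$ on the objects can be removed by enlarging the ground field.

\begin{corollary}\label{cor: generic}
Let $k'$ be the perfect closure of the function field of $\mathbb B$, let $f\in\mathbb B(k')$ be the generic point, and let $K'=K\otimes_{W(k)}W(k')$. Then $\cM\mapsto\Phi_f(\cM_{K'})$ is a t-exact functor from all of $\bD(X)$ to lisse complexes on $\A^N_{k'}$, and
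\[ \Hom(\cM,\cN)\otimes_KK'\xrightarrow{\ \sim\ }\Hom\bigl(\Phi_f(\cM_{K'}),\Phi_f(\cN_{K'})\bigr). \]
\end{corollary}

\begin{proof}
The generic point lies in every $\mathbb B_\cM$. The group $\Hom(\cM,\cN)$ is the zeroth cohomology of the direct image of $\DD\cM\wotimes\cN$ to a point. It therefore commutes with extension of scalars, by (H6). Now apply Proposition \ref{prop: formal}(1) over $k'$.
\end{proof}

\begin{remark}
Twisting by $\cL_f$ and applying $\FT^+$ both come from isomorphisms of overconvergent Weyl algebras. Theorem \ref{theo: lisse} is thus a form of Noether normalisation: after a change of generators, the module $e_+\rho^+i_+\cM$ becomes finite over a commutative ring of overconvergent power series.
\end{remark}

\section{Verdier duality for constructible isocrystals}\label{sec: duality}

\subsection{Lisse complexes}
I transport $\DD$ to $\bD^b_{\cons,F}$ by means of $\sp^!$. For a complex $\sG$ with locally free cohomology sheaves, let $\sG^\vee=\bR\underline{\Hom}_\cO(\sG,\cO)$, with its natural connection. Its cohomology sheaves are the dual isocrystals, and it is dual to $\sG$ for the tensor product $\otimes_\cO$.

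\begin{lemma}\label{lemma: lisse dual}
For $\sG\in\bD^b_{\cons,F}(T)$ with locally free cohomology sheaves, there is a natural isomorphism $\DD_T\sG\cong\sG^\vee[-2N]$.
\end{lemma}

\begin{proof}
Put $\sG'=\DD_T\sG[2N]$, which has locally free cohomology by (H4). The unit for $\otimes$ in $\bD(T)$ corresponds to $\cO[-2N]$ under $\sp^!$. So the formula for internal homs in (H1) gives
\[ \Hom(\sG,\sK)\cong\Hom(\cO,\sG'\otimes_\cO\sK), \]
naturally in $\sG$ and $\sK$. Take $\sK=\sH^\vee$, where $\sH$ has locally free cohomology. This gives $\Hom(\sH,\sG^\vee)\cong\Hom(\sH,\sG')$, and Yoneda's lemma applies.
\end{proof}

\subsection{The duality formula}
Keep the notation of \S\ref{subsec: transform}, and view $\cL_{f+\xi}$ as a line bundle with connection. Define
\[ S_f(\sF)=\bR b_\flat\bigl(a^*\sF\otimes_\cO\cL_{f+\xi}\bigr),\qquad
S_f^t(\sG)=\bR a_\flat\bigl(b^*\sG\otimes_\cO\cL_{f+\xi}\bigr). \]
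These functors involve only pullback, tensor product and de Rham cohomology on tubes.

\begin{theorem}\label{theo: duality}
Let $\mathbf C_f\subset\bD^b_{\cons,F}(X)$ be the full subcategory of those $\sF$ for which $S_f(\sF)$ has locally free cohomology sheaves. Any given finite set of objects lies in $\mathbf C_f$ for all $f$ in a dense open subset of $\mathbb B$. On $\mathbf C_f$ there is a natural isomorphism
\[ \DD_X\sF\cong S_f^t\bigl(S_f(\sF)^\vee\bigr)[-2N]. \]
\end{theorem}

\begin{proof}
By \S\ref{subsec: lazda}, $\sp^!$ carries $\Phi_f^+$ to $S_f[-n-N]$ and $\Psi_f^+$ to $S_f^t[-n-N]$. The first claim is therefore Theorem \ref{theo: lisse}. By Proposition \ref{prop: formal}(3) and Lemma \ref{lemma: lisse dual},
\[ \DD_X\sF\cong S_f^t\bigl(S_f(\sF)^\vee[n+N][-2N]\bigr)[-n-N]. \qedhere \]
\end{proof}

For a morphism $g$, the two remaining operations are then $g^+=\DD\circ g^*\circ\DD$ and $g_!=\DD\circ\bR g_\flat\circ\DD$. So all six operations can be described without arithmetic $\sD$-modules. Lazda observed in \cite[\S9.3]{Laz23} that no formula for $\DD$ can be local on the generic fibre. Here the non-locality is carried by the two integrations.

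\section{Rigid isocrystals on affine space}\label{sec: rigid}

In this section $k$ is finite, and I freely replace $K$ by finite extensions.

\subsection{Deformations}
Put $A_r=K[\eps]/(\eps^{r+1})$. A \emph{formal deformation} of $\cM\in\Hol(X)$ is a sequence of objects $\cM_r\in\Hol(X)$ with flat actions of $A_r$, together with identifications $\cM_0=\cM$ and $\cM_r/\eps^r\cong\cM_{r-1}$. Flatness means that $\eps^j\colon\cM_r/\eps\to\eps^j\cM_r/\eps^{j+1}\cM_r$ is an isomorphism for $j\leq r$. By (H4), a deformation is lisse wherever $\cM$ is.

As usual, two liftings of $\cM_{r-1}$ to $A_r$ differ by a class in $\Ext^1(\cM,\cM)$, which vanishes if and only if they are isomorphic as liftings. So if a formal deformation is not trivial, then for some $m\geq1$ it has a trivialisation modulo $\eps^m$ for which $\cM_m$ has a non-zero class $c$. I will say that it has \emph{leading term} $\eps^mc$.

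\begin{definition}
An absolutely simple object is \emph{rigid} if, over every finite extension of $K$, all its formal deformations are trivial.
\end{definition}

\begin{lemma}\label{lemma: sections}
Let $(E_r)$ be a formal deformation of an isocrystal $E$ with $H^0(E)=K\cdot s$. Suppose that it is trivialised modulo $\eps^m$, and that the class $c\in H^1(\End E)$ of $E_m$ satisfies $c(s)\neq0$ in $H^1(E)$. Then $\dim_KH^0(E_r)\leq m$ for all $r$.
\end{lemma}

\begin{proof}
Any lift of $s$ to $H^0(E_{m-1})=A_{m-1}\cdot s$ is a unit multiple of $s$, and the obstruction to lifting $s$ further is $c(s)$. So $s$ does not lift to $H^0(E_m)$. Filter $H^0(E_r)$ by the subobjects $\eps^jE_r\cong E_{r-j}$. The $j$th graded piece has dimension at most $1$, and it vanishes unless $s$ lifts to $E_{r-j}$. This requires $r-j<m$.
\end{proof}

The goal is the following result.

\begin{theorem}\label{theo: rigid}
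Let $E$ be an absolutely irreducible isocrystal on a dense open $U\subset\P^d$, with $d\geq1$. After a finite extension of $K$, there exist a projective variety $Z$, an immersion $\iota\colon U_0\to Z$ of a dense open of $U$, a form $f$, and a rigid isocrystal $R$ on an affine space, such that $\iota^!\Psi^-_f(R)$ is a shift of a non-zero direct sum of copies of $E|_{U_0}$.
\end{theorem}

\subsection{Restriction to a general line}

\begin{lemma}\label{lemma: lines}
Let $E$ be an isocrystal on a dense open $U_0\subset\A^d$. For a general line $\Lambda$, the map $H^j(U_0,E)\to H^j(\Lambda\cap U_0,E)$ is bijective for $j=0$ and injective for $j=1$.
\end{lemma}

\begin{proof}
Let $I=U_0\times\P^{d-1}$ be the variety of pairs consisting of a point of $U_0$ and a line through it. Let $\alpha$ and $\beta$ be its projections to $U_0$ and to the Grassmannian. Over a dense open $B$ of the Grassmannian, $\beta$ is surjective and $\beta_!\alpha^+E^\vee$ is lisse. Let $G$ be the isocrystal on $B$ dual to its cohomology in degree $2$. By base change and Poincar\'e duality, $G$ has fibre $H^0(\Lambda\cap U_0,E)$ at $\Lambda$. Adjunction gives a map $\beta^+G\to\alpha^+E$ which on each line is the inclusion of the horizontal sections.

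This subobject of $\alpha^+E$ extends from $\beta^{-1}(B)$ to $I$. By Lemma \ref{lemma: bundle}, applied to $U_0\times\A^{d-1}$, it equals $\alpha^+E'$ for a subobject $E'\subset E$.

After extending $k$, choose a rational point $x\in U_0$ on some line of $B$. Let $B_x\subset B$ consist of the lines through $x$. Restricting $\beta^+G\cong\alpha^+E'$ to $\{x\}\times B_x$ shows that $G|_{B_x}$ is constant. Since $\beta^{-1}(B_x)\to U_0$ is birational, $E'$ is constant on a dense open, hence constant. So for $\Lambda\in B$,
\[ \dim H^0(\Lambda\cap U_0,E)=\operatorname{rank}E'\leq\dim H^0(U_0,E). \]
Restriction is injective on $H^0$, so this proves the case $j=0$. For $j=1$, apply that case to $E$ and to the universal extension of the constant isocrystal $H^1(U_0,E)$ by $E$, and compare the long exact sequences.
\end{proof}

I will also use singular supports of $\ell$-adic complexes, by which I mean those of the reductions of integral models. On a smooth variety of dimension $d$, the singular support is a closed cone of dimension $d$ \cite{Bei16}. That of an external product is contained in the product of the singular supports \cite{Sai17b}. A morphism $\varphi$ of smooth varieties is \emph{transversal} to a cone if no non-zero covector of the cone pulls back to zero. If $\varphi$ is transversal to the singular support of $\sM$, then $\varphi^!\sM\cong\varphi^*\sM[2\dim\varphi]$ \cite[\S8]{Sai17a}.

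\subsection{The construction}\label{subsec: construction}
Let $E$ be as in Theorem \ref{theo: rigid}. Enlarge $k=\F_q$ so that $E$ has a $q$-power Frobenius structure. By (W1) I may take this to be pure of weight $0$, with an $\ell$-adic companion $\sE$. Let $\sM$ and $\sM'=\DD\sM$ be the intermediate extensions of $\sE[d]$ and $\sE^\vee[d]$ to $\P^d$. Let $C$ be the union of their singular supports. Over $U$ it is the zero section.

Choose a hyperplane at infinity which meets $U$, and put $U_0=U\cap\A^d$. After enlarging $k$ again, there is a line $\Lambda\subset\P^d$ with the following properties, where $\Lambda_0=\Lambda\cap U_0$.
\begin{enumerate}
\item[(a)] $\Lambda$ meets the hyperplane at infinity in a single point, which lies in $U$.
\item[(b)] $H^0(\Lambda_0,\End E)=K$, and $H^1(U,\End E)\to H^1(\Lambda_0,\End E)$ is injective.
\item[(c)] $\Lambda\to\P^d$ is transversal to $C$, and $\sM[-d]$ and $\sM'[-d]$ are sheaves near $\Lambda$.
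\end{enumerate}
Indeed, each holds for a general line. For (b) use Lemma \ref{lemma: lines}. For (c), the non-transversal lines form a family of dimension at most $(d-1)+(d-2)<2d-2$, and an intermediate extension is a shifted sheaf outside codimension $2$. Choose affine co-ordinates on $\A^d=\A^1\times\A^{d-1}$ in which $\Lambda$ is the first axis.

Let $Z_0=\A^{2d+1}$, with co-ordinates $z,t,u\in\A^1$ and $v,v'\in\A^{d-1}$. Put $\tau=t(1-t)$ and
\[ x=\frac z\tau,\qquad y=(1-t)x+t^qx^q+\tau u=\frac zt+\Bigl(\frac z{1-t}\Bigr)^q+\tau u. \]
Define rational maps to $\P^d$ by
\[ \varphi_1=(x,\tau^2v),\qquad\varphi_2=(y,\tau^2v'), \]
and let $\varphi=(\varphi_1,\varphi_2)$. If $G=\A^1\setminus\{0,1\}$, then $(\varphi,t)$ identifies $\{\tau\neq0\}\subset Z_0$ with $\A^d\times\A^d\times G$.

For $j=0,1$ let $\Sigma_j=\{z=0,\ t=j\}$. Let $\nu\colon\widetilde Z_0\to Z_0$ be the blowup along $\Sigma=\Sigma_0\cup\Sigma_1$. The exceptional divisors are $D_j=\Sigma_j\times\P^1$, with $x$ the co-ordinate on $\P^1$. The second expression for $y$ shows that $x$ and $y$ are both morphisms $\widetilde Z_0\to\P^1$. So $\varphi$ is a morphism on $\widetilde Z_0$. It has two properties which drive the proof.
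\begin{itemize}
\item On $D_0$ it is the map $x\mapsto(x,x)$ into $\Lambda\times\Lambda$. On $D_1$ it is $x\mapsto(x,x^q)$.
\item On the strict transforms of $\{t=0\}$ and $\{t=1\}$ one has $x=y=\infty$. By (a), $\varphi$ maps them into $U\times U$.
\end{itemize}
Put $\widetilde W=\varphi^{-1}(U\times U)$. Since $U$ is defined over $\F_q$,
\[ \widetilde W\cap D_j=\Sigma_j\times(\Lambda\cap U). \]
The isocrystal $E\boxtimes E^\vee$ is absolutely irreducible: it is semisimple by (W2), and has only scalar endomorphisms by the K\"unneth formula. The same holds for its pullback to $U\times U\times G$, and hence for its pullback $L$ to $\widetilde W$.

Finally I compactify. Consider the two divisors of $\P^d\times\P^d\times G$ on which one of the first two co-ordinates is at infinity. Their valuations have no centre on $Z_0$. Start from $\P^{2d+1}\supset Z_0$, and repeatedly blow up the centres of these valuations and normalise. By Zariski's lemma \cite[Lemma 2.45]{KM98}, this produces a normal projective $Z\supset Z_0$ on which both centres are divisors. Then $Z$ and $U\times U\times G$ have a common open subset $W\supset U_0\times U_0\times G$, whose complement in $U\times U\times G$ has codimension $\geq2$. Define
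\[ \cP=\IC_Z(L)\in\Hol(Z). \]
This is absolutely simple. It is lisse on $W$, and on $W'=\widetilde W\setminus(D_0\cup D_1)\subset Z_0$. I will show that it is rigid.

\subsection{The exceptional divisors}
For $\cN\in\Hol(Z_0)$, let $\mu_j(\cN)$ be the sum of the generic ranks of those simple constituents of $\cN$ whose support is $\Sigma_j$. This is additive in exact sequences. Let $\gamma_0,\gamma_1\colon\Lambda_0\to U\times U$ be the maps $x\mapsto(x,x)$ and $x\mapsto(x,x^q)$.

\begin{lemma}\label{lemma: upper}
Let $M$ be an isocrystal on $U\times U$, and put $\cN=\nu_+\IC_{\widetilde Z_0}(\varphi^+M)$. Then $\cN\in\Hol(Z_0)$, and
\[ \mu_j(\cN)\leq\mu_j\bigl(\IC_{Z_0}(\varphi^+M)\bigr)+\dim H^0(\gamma_j^+M)+\dim H^0(\gamma_j^+M^\vee). \]
\end{lemma}

\begin{proof}
Let $i_j\colon\Sigma_j\to Z_0$ be the inclusion. Compute $i_j^+\cN$ by base change, splitting $D_j$ into $\Sigma_j\times(\Lambda\cap U)$ and its complement. The complement is finite over $\Sigma_j$, and lies outside $\widetilde W$. By the support condition for intermediate extensions, it contributes a complex in degrees $\leq-1$. The open part contributes a constant complex in degrees $\leq0$. Its rank in degree $0$ is the dimension of the $H^2_c$ of the restriction of $\varphi^+M$ to $\Lambda\cap U$, which equals $\dim H^0(\gamma_j^+M^\vee)$.

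Hence $i_j^+\cN$ lies in degrees $\leq0$, and $\cH^0i_j^+\cN$ has generic rank at most $\dim H^0(\gamma_j^+M^\vee)$. Dually, $i_j^!\cN$ lies in degrees $\geq0$, and $\cH^0i_j^!\cN$ has generic rank at most $\dim H^0(\gamma_j^+M)$. Away from $\Sigma$, the complex $\cN$ agrees with $\IC_{Z_0}(\varphi^+M)$. It follows that $\cN\in\Hol(Z_0)$. Moreover, it has a three step filtration whose graded pieces are a subobject supported on $\Sigma$, the module $\IC_{Z_0}(\varphi^+M)$, and a quotient supported on $\Sigma$. Along $\Sigma_j$, the first embeds in $\cH^0i_j^!\cN$ and the last is a quotient of $\cH^0i_j^+\cN$.
\end{proof}

\begin{lemma}\label{lemma: lower}
Let $\widetilde\cP=\IC_{\widetilde Z_0}(L)$. Then $\mu_j(\nu_+\widetilde\cP)\geq1$ for $j=0,1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma: upper}, $\nu_+\widetilde\cP$ is a module, and its constituents other than $\cP|_{Z_0}$ are supported on $\Sigma$. So $\mu_j\geq1$ if and only if the trace functions of $\nu_+\widetilde\cP$ and $\cP$ differ on every dense open of $\Sigma_j$, where points over all finite extensions are allowed. The same is true for the $\ell$-adic analogues. By (W3), it is enough to prove the lemma with $\sE$ in place of $E$.

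Let $\Sigma_j^\circ\subset\Sigma_j$ be the dense open on which the point $(-1)^ju$ of $\Lambda$ lies in $U$. I claim that $\varphi$ is transversal to $C\times C$ at every point of $\nu^{-1}(\Sigma_j^\circ)$. If $x=\infty$ or $x=(-1)^ju$, the image lies in $U\times U$ and there is nothing to prove. Otherwise, use the local co-ordinates $(x,t,u,v,v')$. The differentials of $\tau^2v$ and $\tau^2v'$ vanish at the point, while
\[ dy=dx+(u-x)\,dt\quad\text{on }D_0,\qquad dy=-(x+u)\,dt\quad\text{on }D_1. \]
So $dx$ and $dy$ are independent. If a pair of covectors pulls back to zero, then both of them vanish on the tangent space of $\Lambda$. If they lie in $C$, they are zero by (c). This proves the claim.

Transversality is an open condition. So near $\nu^{-1}(\Sigma_j^\circ)$, the complex
\[ \sK=\varphi^*(\sM\boxtimes\sM')[1] \]
has Verdier dual $\varphi^*(\sM'\boxtimes\sM)[1]$. By (c), both are sheaves placed in degree $-(2d+1)$. Thus $\sK$ satisfies the strict support and cosupport conditions, and it is the intermediate extension of $\varphi^*(\sE\boxtimes\sE^\vee)$.

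The stalk of $\bR\nu_*\sK$ at a geometric point of $\Sigma_j^\circ$, in degree $-\dim\Sigma_j=-(2d-1)$, is therefore
\[ H^2_c\bigl(\Lambda_{0,\bar k},\gamma_j^*(\sE\boxtimes\sE^\vee)\bigr). \]
For both values of $j$ the coefficient sheaf is isomorphic to $\End\sE$; for $j=1$ this is because $\sE$ is isomorphic to its Frobenius pullback. So the group is non-zero. The intermediate extension on $Z_0$ has no cohomology in this degree at the generic point of $\Sigma_j$. Hence there is a constituent with support $\Sigma_j$.
\end{proof}

\subsection{Proof of rigidity}

\begin{proposition}\label{prop: P rigid}
The module $\cP$ is rigid.
\end{proposition}

\begin{proof}
Let $(\cP_r)$ be a formal deformation over a finite extension of $K$, which I again call $K$. Note that $x\mapsto x^q$ is a morphism over the new residue field, and that the Frobenius structure on $E$ extends linearly. All simple constituents of $\cP_r$ are isomorphic to $\cP$, so $\cP_r$ is the intermediate extension of its restriction to any dense open.

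\emph{Step 1: the deformation comes from $U\times U$.} The restriction of $\cP_r$ to $W$ is an iterated extension of copies of $L$. Restriction from $U\times U\times G$ to $W$ is bijective on $\Hom$ and $\Ext^1$ of isocrystals. So $(\cP_r|_W)$ extends to a formal deformation $(L_r)$ of $L$ on $U\times U\times G$. I may assume that $G$ has a rational point $t_0$. Let $(M_r)$ be the restriction of $(L_r)$ to $t=t_0$, a formal deformation of $E\boxtimes E^\vee$.

I construct by induction compatible isomorphisms $L_r\cong\varphi^+M_r$ which are the identity at $t_0$. Given such an isomorphism for $r-1$, the two liftings differ by a class
\[ c\in H^1(U\times U\times G,\End L)=H^1\bigl(U\times U,\End(E\boxtimes E^\vee)\bigr)\oplus H^1(G,K). \]
It vanishes at $t_0$, so $c=(\lambda_0\,d\log t+\lambda_1\,d\log(1-t))\cdot\id$ for scalars $\lambda_0,\lambda_1$.

Both liftings extend from $U_0\times U_0\times G$ to isocrystals on $W'$: the first because $\cP_r$ is lisse there, and the second because $\varphi(W')\subset U\times U$. The isomorphism modulo $\eps^r$ extends too, by full faithfulness. So the restriction of $c$ to $U_0\times U_0\times G$ comes from $W'$. But $W'$ contains the generic points of the divisors $\{t=0\}$ and $\{t=1\}$ of $Z_0$. The residues $\lambda_0$ and $\lambda_1$ must therefore vanish. So the isomorphism lifts, and it can be normalised at $t_0$ by an automorphism of $M_r$.

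In particular, $\cP_r|_{Z_0}=\IC_{Z_0}(\varphi^+M_r)$, and it suffices to show that $(M_r)$ is trivial.

\emph{Step 2: a lower bound for horizontal sections.} The simple constituents of $\IC_{\widetilde Z_0}(\varphi^+M_r)$ are $r+1$ copies of $\widetilde\cP$, together with modules supported outside $\widetilde W$. The map $\nu$ is finite on $\widetilde Z_0\setminus\widetilde W$, so $\nu_+$ takes the latter to modules. Lemma \ref{lemma: lower} then gives
\[ \mu_j\bigl(\nu_+\IC_{\widetilde Z_0}(\varphi^+M_r)\bigr)\geq r+1. \]
On the other hand $\mu_j(\cP_r|_{Z_0})=0$. By Lemma \ref{lemma: upper},
\begin{equation}\label{eqn: growth}
\dim H^0(\gamma_j^+M_r)+\dim H^0(\gamma_j^+M_r^\vee)\geq r+1\qquad\text{for all }r\text{ and }j=0,1.
\end{equation}

\emph{Step 3: weights.} Suppose that $(M_r)$ is non-trivial, with leading term $\eps^mc$. By the K\"unneth formula, $c$ is given by a non-zero pair $(c_1,c_2)$ of classes in $H^1(U,\End E)$. Here I identify $\End E^\vee$ with $\End E$ by minus the transpose.

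The isocrystal $\gamma_0^+(E\boxtimes E^\vee)$ is $\End E|_{\Lambda_0}$. By (b), its horizontal sections are spanned by $\id$. The class $\gamma_0^+c$ acts by $\psi\mapsto c_1\psi-\psi c_2$, so it sends $\id$ to $c_1-c_2$. The dual $\gamma_0^+M_r^\vee$ is isomorphic to the $A_r$-linear dual of $\gamma_0^+M_r$. Via the trace pairing it is also a deformation of $\End E|_{\Lambda_0}$, and its class sends $\id$ to $c_2-c_1$. If $c_1\neq c_2$ on $\Lambda_0$, Lemma \ref{lemma: sections} would bound the left side of \eqref{eqn: growth} by $2m$ for all $r$. So $c_1=c_2$ in $H^1(\Lambda_0,\End E)$.

The Frobenius structure identifies $\gamma_1^+(E\boxtimes E^\vee)$ with $\End E|_{\Lambda_0}$ as well. The same argument gives $c_1=F(c_2)$, where $F$ is the linear Frobenius endomorphism of $H^1(\Lambda_0,\End E)$. So $c_1|_{\Lambda_0}$ is fixed by $F$. By (W2), $F$ does not have the eigenvalue $1$. Hence $c_1$ and $c_2$ vanish on $\Lambda_0$, and by (b) they vanish on $U$. This is a contradiction.
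\end{proof}

\begin{proof}[Proof of Theorem \ref{theo: rigid}]
Embed $Z$ in a projective space. Enlarge $k$ so that there is some $f\in\mathbb B_\cP(k)$, and so that $U_0\times G$ has a rational point. By Theorem \ref{theo: lisse}, $R=\Phi_f(\cP)[-N]$ is an isocrystal on $\A^N$. Over every finite extension of $K$, the functor $\Phi_f$ identifies $\Hol(Z)$ with a Serre subcategory of $\Hol(\A^N)$. So $R$ is absolutely irreducible, and its formal deformations correspond to those of $\cP$. It is rigid by Proposition \ref{prop: P rigid}.

Let $\iota$ be the inclusion of $U_0$ in $U_0\times U_0\times G\subset Z$ given by the rational point. Since $\Psi_f^-(R)=\cP[-N]$, the complex $\iota^!\Psi_f^-(R)$ is a shift of $E^{\oplus\operatorname{rank}E}$.
\end{proof}

\subsection{Geometric origin}
Consider absolutely simple holonomic modules on all varieties, over all finite extensions of $K$, identifying each with its extensions of scalars. The class \emph{generated} by a given collection is the smallest class which contains it, and which is closed under applying the six operations and taking absolutely simple constituents. As in \cite[6.2.4]{BBD82}, an object is \emph{of geometric origin} if it lies in the class generated by the unit object on a point.

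\begin{corollary}\label{cor: generation}
The rigid isocrystals of Frobenius type on affine spaces generate all absolutely simple holonomic modules of Frobenius type. In particular, the former are all of geometric origin if and only if the latter are.
\end{corollary}

\begin{proof}
The unit object on $\A^0$ is rigid, which deals with modules supported on points. The Dwork isocrystal is rigid, since $H^1(\A^1,K)=0$. So by Theorem \ref{theo: rigid}, the generated class contains the restriction to some dense open of each absolutely irreducible isocrystal on an open subset of $\P^d$.

Now let $\IC(E')$ be any absolutely simple module whose support has dimension $d\geq1$. After shrinking, the smooth variety on which $E'$ lives has a finite \'etale map $g$ to an open subset of $\A^d$. Then $E'$ is a summand of $g^+g_+E'$. It is therefore a constituent of $g^+E$ for some absolutely irreducible constituent $E$ of $g_+E'$. Finally, $\IC(E')$ is a constituent of the direct image of the restriction of $E'$ to any dense open.
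\end{proof}

\section{\texorpdfstring{$\ell$}{l}-adic variations}\label{sec: ladic}

\subsection{Perverse sheaves}
Let $k$ be algebraically closed, and let $\ell\neq p$. Define $\Phi_f$ on $\bD^b_c(X,\overline\Q_\ell)$ by the same formula as before, with an Artin--Schreier sheaf in place of $\cL$. When $k=\overline\F_p$, call a simple perverse sheaf \emph{arithmetic} if its isomorphism class is fixed by a power of Frobenius.

\begin{theorem}\label{theo: ladic}
\begin{enumerate}
\item The functor $\Phi_f\colon\bD^b_c(X,\overline\Q_\ell)\to\bD^b_c(\A^N,\overline\Q_\ell)$ is fully faithful and perverse t-exact. For any given complex $\sM$ and general $f$, the complex $\Phi_f(\sM)$ has lisse cohomology sheaves.
\item Over $\overline\F_p$, a simple perverse sheaf is arithmetic if and only if it lies in the class generated by the rigid local systems on affine spaces.
\end{enumerate}
\end{theorem}

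\begin{proof}
In \S\ref{sec: embedding}, the only input beyond the six operations and the Fourier transform was Proposition \ref{prop: nonchar}. Take $C$ to be the union of the zero section and the singular support of $\DD\sM$. The hypothesis of that proposition says that the pair $(g,\theta)$ is $C$-transversal in the sense of \cite{Bei16}. So $\theta$ is locally acyclic relative to $g^*\DD\sM$. As $\theta$ is proper, $\bR\theta_*g^*\DD\sM$ is lisse, and so is its dual $\bR\theta_*g^!\sM$. This proves (1).

The arguments of \S\ref{sec: rigid} now apply unchanged, with purity supplied by \cite{Laf02} (see also \cite{Dri12}) and with no need for companions. They give the `only if' part of (2).

The six operations preserve arithmeticity of constituents. So for the converse it suffices to show that a rigid local system $R$ on $\A^N$ is arithmetic. This is Simpson's argument \cite{Sim92}. Every finite \'etale cover of $\A^N$ has finite $H^1(-,\F_\ell)$. Hence the universal deformation ring $\mathcal R$ of the residual pseudo-representation of $R$ is Noetherian, and the completed local ring of $\mathcal R[1/\ell]$ at $R$ is the deformation ring of $R$ \cite{Che14}. Rigidity says that this local ring has dimension zero. So $R$ is one of the finitely many isolated points of $\operatorname{Spec}\mathcal R[1/\ell]$. A power of Frobenius fixes the residual pseudo-representation, and permutes these points. A further power fixes $R$.
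\end{proof}

\end{document}
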